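\documentclass[prd,preprint,amsmath,amssymb,nofootinbib,eqsecnum]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\zb}{\bar{z}}
\newcommand{\hb}{\bar{h}}
\newcommand{\rb}{\bar{\rho}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cell}{\mathcal{F}}
\newcommand{\reg}{\mathcal{R}}
\newcommand{\heavy}{\mathcal{P}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hyp}{{}_2F_1}
\newcommand{\Real}{\mathrm{Re}\,}

\begin{document}

\title{A Quantitative Pohlmeyer Theorem in General Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a scalar field at a conformal fixed-point in any real dimension $d>2$, it is proven that a small anomalous dimension, $\eta$, forces the four-point function to be nearly Gaussian. If $g$ is the largest relative deviation from Wick's theorem over all Euclidean configurations, then $g\,(g+|d-4|)\leq C\eta$. Thus $g=\Or(\eta)$ for $d\neq4$ and $g=\Or(\sqrt{\eta})$ for $d=4$, while $\eta=0$ gives a Pohlmeyer theorem valid in non-integer dimension. The proof uses crossing symmetry and positivity of the conformal block expansion of a single correlation function, and it tolerates a small violation of positivity. The method is to remove the free spectrum with the Laplacian and to study what remains near the light-cone.
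\end{abstract}

\maketitle

\section{Introduction}

According to Pohlmeyer's theorem~\cite{Pohlmeyer}, a scalar field with the two-point function of a free massless field is itself free. The massive counterpart is due to Jost and Schroer~\cite{Jost} and to Federbush and Johnson~\cite{FJ}. In a scale-invariant theory the criterion is that the anomalous dimension, $\eta$, vanishes~\cite{BF}, and Weinberg has extended this version to fields with spin~\cite{Weinberg}. These arguments have two limitations. They need a Hilbert space, and so an integer number of dimensions. They also say nothing if $\eta$ is small but not zero.

The first limitation was addressed by Rosten~\cite{Rosten}. Using the Exact Renormalization Group, he argued that in any real dimension, $d$, a fixed-point with $\eta=0$ and a positive two-point function is Gaussian. The argument depends on an assumption about the infrared behaviour of solutions of the flow equation, and it applies only at $\eta=0$.

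The second was addressed by Rattazzi, Rychkov, Tonni and Vichi~\cite{RRTV}. For $d=4$ they found numerically that crossing symmetry bounds the dimension of $\phi^2$ by $2+\Or(\sqrt\eta)$; see also~\cite{RV,RRV}. Numerical bounds in non-integer dimension were obtained in~\cite{Fractional}. Nearly free theories have been studied analytically as well~\cite{MZ,RT,Alday}, but by expanding in a small parameter, so that closeness to the free theory is an input.

In this paper we remove both limitations at once. Let $g$ be the supremum, over Euclidean configurations, of the ratio of the connected four-point function to the sum of its three Wick contractions. We will prove that, for every real $d>2$ and all sufficiently small $\eta$,
\be
	g\,\bigl(g+|d-4|\bigr)\leq C\,|\eta| .
\label{intro}
\ee
The constant depends only on a compact interval in which $d$ lies. In particular, it is the same for all theories and stays finite as $d\to4$. We assume no gap in the spectrum, no stress tensor and no $\mathbb{Z}_2$ symmetry. Since unitarity is known to be violated in non-integer dimension~\cite{HRvR}, we also allow negative squared operator product coefficients, whose total weight is then added to $|\eta|$. To our knowledge, neither~\eqref{intro} in any dimension nor its case $\eta=0$ for non-integer $d$ has been proven before.

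Our framework differs from that of~\cite{Rosten}, and neither result formally contains the other. We need no flow equation or infrared assumption, and we obtain an inequality valid for $\eta\neq0$. On the other hand, we assume conformal invariance and $d>2$, our positivity condition is on the four-point function, and higher correlation functions are treated only at $\eta=0$.

Several ingredients are borrowed. Acting with the Laplacian on a nearly free field is the idea of~\cite{RT}. Comparing two channels near the light-cone goes back to~\cite{FKPS,KZ}, and was made rigorous for other purposes in~\cite{PQR}. Dispersive sum rules~\cite{CMRS,Paulos} exploit related positivity properties, though we do not use them.

The paper is laid out as follows. Section~\ref{sec:crossing} defines the problem, states the theorem and collects properties of the conformal blocks, the more technical of which are proven in appendix~\ref{app}. The central argument, a rigidity property of the crossing equation, is in section~\ref{sec:cone}. The theorem is deduced in section~\ref{sec:proof}, where its sharpness is also discussed. Section~\ref{sec:conc} summarizes the logic.

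\section{The Crossing Equation}
\label{sec:crossing}

\subsection{Fixed-Points in General Dimension}

Set $\nu\equiv d/2-1>0$, and let $\phi$ be a unit-normalized scalar primary of dimension $\Delta_\phi=\nu+\eta/2$. Its four-point function is $(|x_{12}||x_{34}|)^{-2\Delta_\phi}\G(z,\zb)$, where
\[
	u\equiv z\zb=\frac{x_{12}^2x_{34}^2}{x_{13}^2x_{24}^2},\qquad
	v\equiv(1-z)(1-\zb)=\frac{x_{14}^2x_{23}^2}{x_{13}^2x_{24}^2}.
\]
For a Gaussian field, $\G$ equals $\G_{\rm W}\equiv1+u^{\Delta_\phi}+(u/v)^{\Delta_\phi}$.

We label a conformal block of dimension $\Delta$ and spin $\ell$ by $h\equiv(\Delta-\ell)/2$, and write
\[
	\hb\equiv h+\ell,\qquad s\equiv h-\nu .
\]
Thus $2s$ is the excess of the twist over its free value, $d-2$. The block $G_{h,\ell}$ is the eigenfunction of the Casimir operator~\cite{DO}
\be
	\hat{\mathcal C}=z^2\partial(1-z)\partial+\zb^2\bar\partial(1-\zb)\bar\partial
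	+\frac{2\nu z\zb}{z-\zb}\bigl[(1-z)\partial-(1-\zb)\bar\partial\bigr]
\label{casimir}
\ee
with eigenvalue $\hb(\hb-1)+h(h-1-2\nu)$ that is given by the series~\eqref{series} below. It behaves as $z^hk_{\hb}(\zb)$ for $z\to0$, where $k_{\hb}(x)\equiv x^{\hb}\hyp(\hb,\hb;2\hb;x)$. The allowed labels are those which obey the unitarity bounds: $\ell=0$ with $h>\nu/2$, and $\ell=2,4,\ldots$ with $s\geq0$.

Following~\cite{Fractional}, we define the four-point function of a fixed-point in real dimension $d$ by the conditions
\be
	\G=1+\int G_{h,\ell}\,d\mu,\qquad
	v^{\Delta_\phi}\G(z,\zb)=u^{\Delta_\phi}\G(1-z,1-\zb)\quad\text{for }0<z,\zb<1 .
\label{crossing}
\ee
Here $\mu=\mu_+-\mu_-$, where $\mu_\pm$ are positive measures on the allowed labels and $\int G_{h,\ell}(r,r)\,d\mu_\pm<\infty$ for all $0<r<1$. For integer $d\geq3$, every unitary conformal field theory with a unique vacuum supplies a solution with $\mu_-=0$~\cite{PRER}.

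Euclidean configurations have $\zb=z^*$. Permuting the points leaves $\G/\G_{\rm W}$ unchanged, and brings $z$ into the convex region $\cell\equiv\{|z|\leq1,\ \Real z\leq1/2\}$. We will see that the block expansion converges there, and so we define
\[
	g\equiv\sup_{z\in\cell}\,\bigl|\G(z,z^*)/\G_{\rm W}(z,z^*)-1\bigr| .
\]

\medskip\noindent\textbf{Theorem.}
\emph{For each compact interval $J\subset(2,\infty)$ there are constants $r_*\in(0,1)$, $\xi_0>0$ and $C$ with the following property. Take any solution of~\eqref{crossing} with $d\in J$ and
\[
	\xi\equiv|\eta|+\int G_{h,\ell}(r_*,r_*)\,d\mu_-\leq\xi_0 ,
\]
and set $\kappa\equiv\min\bigl(\sqrt\xi,\ \xi/|d-4|\bigr)$, with $\kappa=\sqrt\xi$ for $d=4$. Then
\begin{gather}
	g\leq C\kappa,
\label{T1}\\
	\int_{\ell\geq2}(\Delta-\ell-d+2)\,d\mu_++\int_{\ell=0}(\Delta-d+2)^2\,d\mu_+\leq C\xi,
\label{T2}\\
	\Delta_0\leq d-2+C\kappa,
\label{T3}
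\end{gather}
where $\Delta_0$ is the infimum of the scalar dimensions in the support of $\mu_+$.}
\medskip

For $\mu_-=0$, \eqref{T1} is equivalent to~\eqref{intro}. For $d=4$, \eqref{T3} is the square-root law found numerically in~\cite{RRTV}; in every other dimension it gives a linear law.

From now on, $C$ and $c$ denote positive constants which may change from line to line. They depend on $J$ and on any point $z$ or radius which is held fixed, but not on the solution. We also fix $a\equiv\frac18\min(1,\min_J\nu)$.

\subsection{Properties of the Blocks}

Let $\langle\,\cdot\,\rangle$ be the average over $t\in[0,1]$ with weight proportional to $[t(1-t)]^{\nu-1}$, and define
\be
	Q_j(z,\zb)\equiv\frac{(2\nu)_j}{(\nu)_j}\langle w^j\rangle,\qquad w\equiv tz+(1-t)\zb .
\label{Q}
\ee
This symmetric polynomial is proportional to $u^{j/2}$ times the Gegenbauer polynomial $C_j^\nu\bigl((z+\zb)/2\sqrt u\bigr)$. It has positive coefficients, and $Q_j(0,\zb)=\zb^j$. The blocks have the expansion~\cite{DO,HR}
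\be
	G_{h,\ell}=\sum_{m,n\geq0}A_{m,n}\,u^{h+n}Q_j,\qquad j\equiv\ell+m-n\geq0,\qquad A_{0,0}=1,
\label{series}
\ee
in terms of which the Casimir equation reads
\be
	D_{m,n}A_{m,n}=(\hb+m-1)^2A_{m-1,n}+\frac{(j+1)(j+2\nu)}{(j+\nu)(j+\nu+1)}\,(s+n-1)^2A_{m,n-1}.
\label{rec}
\ee
Here
\be
\begin{split}
	D_{m,n}&=m(2\hb+m-1)+n(2s+n-1)\\
	&=j(2h+m+n-1)+2n(2h-\nu+n-1)\qquad\text{if }\ell=0.
\end{split}
\label{D}
\ee
For allowed labels, $D_{m,n}>0$ whenever $(m,n)\neq(0,0)$, with one exception: $D_{0,1}=2s$ for $\ell\geq2$. In that case $A_{0,1}$ is proportional to $s$, and we take the limit at $s=0$. Consequently \emph{all the $A_{m,n}$ are non-negative, for every real $d>2$}. Those with $n\geq1$ are $\Or(s)$ as $s\to0$, and $A_{m,0}=(\hb)_m^2/[m!\,(2\hb)_m]$.

For scalars, substitution shows that~\eqref{rec} is solved by
\be
	A_{m,n}=\frac{(h)_m^2\,(s)_n^2}{(2h)_m\,(2h-\nu)_n\;n!\;j!\;(\nu+1+j)_n}.
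\label{scalar}
\ee
There is a simple pole at the unitarity bound. Shifting $m$ and $n$ by one in~\eqref{scalar} gives its residue:
\be
	\lim_{h\to\nu/2}(2h-\nu)\,G_{h,0}=R\,G_{h_1,0},\qquad h_1\equiv\frac\nu2+1,\qquad R\equiv\frac{\nu^3}{16(\nu+1)} .
\label{pole}
\ee

We also need bounds in the radial variable~\cite{HR}, defined by $z=4\rho/(1+\rho)^2$ with $|\rho|<1$. It is shown in appendix~\ref{app} that
\be
	G_{h,\ell}=(16\rho\rb)^hE_{h,\ell}(\rho,\rb),\qquad
	|E_{h,\ell}|\leq C_t(1+\ell)^{C}(4t)^\ell\quad\text{for }|\rho|,|\rb|\leq t<1,
\label{radial}
\ee
where $E_{h,\ell}$ is holomorphic and is even under $(\rho,\rb)\mapsto(-\rho,-\rb)$. It is also holomorphic in $h$ and jointly continuous in $(\nu,h)$. The bound is uniform over all complex $h$ such that
\be
	\Real s\geq-a\quad(\ell\geq2),\qquad\qquad
	\Real(2h-\nu)\geq-4a,\ \ |2h-\nu|\geq a\quad(\ell=0).
\label{domain}
\ee
Near the pole it holds for $(2h-\nu)E_{h,0}$, by the maximum principle.

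For a lower bound, take $r_1\equiv8/9$, for which $\rho=1/2$. Since $k_{\hb}=(4\rho)^{\hb}\hyp(\frac12,\hb;\hb+\frac12;\rho^2)\geq(4\rho)^{\hb}$, the terms of~\eqref{series} with $n=0$ give
\be
	G_{h,\ell}(r_1,r_1)\geq r_1^h\,k_{\hb}(r_1)\geq(4/3)^\Delta .
\label{lower}
\ee
Near the pole, the term $A_{1,1}$ gives in addition $G_{h,0}(r_1,r_1)\geq c/(2h-\nu)$. Comparing with~\eqref{radial}, we find for all allowed labels that
\be
	|G_{h,\ell}|\leq C\,G_{h,\ell}(r_1,r_1)\qquad\text{on }\ \reg\equiv\{|\rho|,|\rb|\leq3/10\},
\label{dominate}
\ee
and the same holds with $3/10$ replaced by any number below $1/3$. Finally, the identity $|\rho|+1/|\rho|=2(1+|1-z|)/|z|$ shows that $|\rho|\leq2-\sqrt3<3/10$ on $\cell$.

\subsection{Linearization}

Up to a factor of four, the $d$-dimensional Laplacian acts on functions of $z$ and $\zb$ as
\[
	\hat L\equiv\partial\bar\partial-\nu\,\frac{\partial-\bar\partial}{z-\zb},\qquad
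	\hat L\,(u^\sigma Q_j)=\sigma(\sigma+j+\nu)\,u^{\sigma-1}Q_j .
\]
It commutes with $(z,\zb)\mapsto(1-z,1-\zb)$. Define $\hat W\G\equiv uv\,\hat L\,(u^{-\nu}\G)$. Then $\hat W1=0$, and
\be
	\hat WG_{h,\ell}=s\,V_{h,\ell},\qquad
	V_{h,\ell}=v\sum_{m,n}\frac{s+n}{s}\,(\hb+m)\,A_{m,n}\,u^{s+n}Q_j ,
\label{V}
\ee
where $V_{h,\ell}$ is regular at $s=0$. So $\hat W$ annihilates the identity and every block of the free theory. For $s\geq0$ we will repeatedly use the following consequence of~\eqref{V}:
\be
\begin{array}{c}
	V_{h,\ell}/v\ \text{ is a sum of monomials }z^\sigma\zb^{\bar\sigma}\text{ with non-negative coefficients,}\\
	\text{in which }\sigma,\bar\sigma\geq s\ \text{ and }\ \sigma+\bar\sigma\geq2s+\ell .
\end{array}
\label{mono}
\ee
Isolating the lowest power of $z$ gives, for $0<z,\zb,x<1$,
\begin{align}
	V_{h,\ell}(z,\zb)&\geq v\,z^s\,\zb^{1-\nu}k_{\hb}'(\zb)\qquad(s\geq0),
\label{Vlow}\\
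	V_{h,\ell}(\eps,x)&=\eps^s\bigl[(1-x)x^{1-\nu}k_{\hb}'(x)+\Or(\eps)\bigr].
\label{Vsmall}
\end{align}
Recall also that
\be
	x^2\partial_x(1-x)\partial_x\,k_{\hb}=\hb(\hb-1)k_{\hb},\qquad
	\lim_{x\to1}\,(1-x)k_{\hb}'(x)=\frac{\Gamma(2\hb)}{\Gamma(\hb)^2}>0 .
\label{k}
\ee
In particular, $k_{\hb}$ diverges logarithmically to $+\infty$ at $x=1$.

Scalars need separate treatment, because for them $s$ can have either sign. At $s=0$, only the terms with $n=0$ contribute to $V_{h,0}$, by~\eqref{scalar}. Using~\eqref{Q} and Euler's transformation,
\be
	V_{\nu,0}=\nu\,v\,\bigl\langle(1-w)^{-\nu-1}\bigr\rangle
	=\nu(1-z)^{1-\nu}\,\hyp\Bigl(\nu-1,\nu;2\nu;\frac{\zb-z}{1-z}\Bigr)
	\equiv\nu+(\nu-1)\,Y(z,\zb).
\label{Y}
\ee
The hypergeometric coefficients beyond the first contain a factor $\nu-1$, and they decay as the inverse square of their index. Hence the symmetric function $Y$ is jointly continuous for $\nu>0$ and $0\leq z\leq\zb\leq1$, $z<1$. For $d=4$, $V_{\nu,0}$ is constant and so crossing symmetric by itself. This is the origin of the factor $|d-4|$ in the theorem. From~\eqref{Vsmall}, \eqref{k} and~\eqref{Y} we obtain
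\be
	x^{\nu-1}\bigl[Y(1-x,1)-Y(0,x)\bigr]=\nu\int_x^1k_\nu(y)\,\frac{dy}{y^2},
\label{Ycone}
\ee
first for $\nu\neq1$ and then for $\nu=1$ by continuity.

Now let $I$ be the set of scalar labels with $\nu/2\leq h\leq\nu+1$. Choose a continuous function $\chi$ of $h-\nu/2$, with values in $[0,1]$, which equals one near $h=\nu/2$ and vanishes for $h\geq\nu/2+a$. For $h\in I$ we remove the pole and the term linear in $s$ by writing
\be
	\tilde G_h\equiv G_{h,0}-\frac{\chi R}{2h-\nu}\,G_{h_1,0},\qquad
	\hat W\tilde G_h\equiv s\,V_{\nu,0}+s^2X_h .
\label{X}
\ee
Both $\tilde G_h$ and $X_h$ are continuous in $(\nu,h)$ throughout $I$. In appendix~\ref{app} we show that, for fixed $z,x\in(0,1)$ and small $\eps$, uniformly in $h\in I$,
\be
	|X_h(z,1-\eps)|\leq C,\qquad
	X_h(\eps,x)\leq C-c\int_\eps^1t^{s-1}dt .
\label{Xcone}
\ee

\section{The Light-Cone Limit}
\label{sec:cone}

Let $\heavy$ consist of the labels with $\ell\geq2$, $s\geq0$, together with those with $\ell=0$, $s\geq1$. Up to a constant, applying $\hat W$ to a positive sum of blocks produces a function of the form
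\be
	\W=\int_\heavy V_{h,\ell}\,d\alpha+\int_IX_h\,d\beta+\lambda Y .
\label{W}
\ee
In this section $\lambda$ is any real number, $\beta$ is any finite positive measure, and $\alpha$ is any positive measure with $\int V_{h,\ell}(r,r)\,d\alpha<\infty$ for all $r<1$. We allow both measures to have mass at $s=0$, since this can happen in a limit.

\subsection{Exact Solutions}

\noindent\textbf{Lemma 1.}
\emph{If $\W(z,\zb)=\W(1-z,1-\zb)$ for $0<z,\zb<1$, then $\alpha$, $\beta$ and $\lambda$ all vanish.}
\medskip

To prove this, fix $z\in(0,1)$ and put $x\equiv1-z$. We will let $\eps\to0$ in the equation
\be
	\W(z,1-\eps)=\W(\eps,x).
\label{cone}
\ee

The first step is to exclude scalars with $s\leq0$. The left-hand side of~\eqref{cone} is bounded below, by~\eqref{mono}, \eqref{Y} and~\eqref{Xcone}. On the right-hand side, the $\alpha$ term is bounded above by~\eqref{mono}, and $Y$ is bounded. So~\eqref{Xcone} and monotone convergence imply
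\[
	\int_Id\beta\int_0^1t^{s-1}dt<\infty .
\]
Thus $\beta$ is carried by $s>0$, and $\beta/s$ is a finite measure. For $s>0$ we have $X_h=(V_{h,0}-V_{\nu,0})/s$. Dropping a constant, we may therefore write
\[
	\W=\int V_{h,\ell}\,d\alpha'+\lambda'Y,\qquad
	\alpha'\equiv\alpha+\beta/s,\qquad
	\lambda'\equiv\lambda-(\nu-1)\int d\beta/s .
\]
The positive measure $\alpha'$ is carried by $s\geq0$, and it has no mass at $s=\ell=0$. Let $\alpha_\ell$ be its mass at $s=0$ and spin $\ell\geq2$.

The second step is to take the limit. By~\eqref{Vsmall} and dominated convergence, for which~\eqref{mono} supplies the bound, the right-hand side of~\eqref{cone} tends to
\[
	\sum_{\ell\geq2}\alpha_\ell\,(1-x)x^{1-\nu}k'_{\nu+\ell}(x)+\lambda'Y(0,x).
\]
It follows that $F_\eps(z)\equiv x^{-1}\int V_{h,\ell}(z,1-\eps)\,d\alpha'$ has a finite limit, $F(z)$, for each $z\in(0,1)$. By~\eqref{mono}, each $F_\eps$ is the Laplace transform, in the variable $-\ln z$, of a positive measure on $[0,\infty)$. A finite pointwise limit of such transforms is again of this form~\cite{Feller}. Hence
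\be
	F(z)=\int_{[0,\infty)}z^\sigma\,d\pi(\sigma),\qquad\pi\geq0 .
\label{laplace}
\ee
Using~\eqref{Ycone}, the limit of~\eqref{cone} is
\be
	x^\nu F(z)=\sum_{\ell\geq2}\alpha_\ell\,(1-x)k'_{\nu+\ell}(x)-\nu\lambda'\int_x^1k_\nu(y)\,\frac{dy}{y^2}.
\label{limit}
\ee
The $k'_{\nu+\ell}$ have non-negative expansion coefficients, so the series may be differentiated term by term. With $c_\ell\equiv(\nu+\ell)(\nu+\ell-1)$, \eqref{k} gives
\be
	T(z)\equiv x^2\partial_z\bigl(x^\nu F\bigr)
	=-\sum_{\ell\geq2}\alpha_\ell\,c_\ell\,k_{\nu+\ell}(x)-\nu\lambda'k_\nu(x).
\label{T}
\ee

The third step is to compare the two sides of~\eqref{T} as $z\to0$. Since $c_\ell>0$ for $\ell\geq2$, we have $T\leq C\ln(1/z)$. As $F$ is bounded near zero, this gives $F'\leq C\ln(1/z)$. Any mass of $\pi$ in $(0,1)$ would make $F'$ diverge as a power, so there is none. It then follows from~\eqref{laplace} that $F$, $F'$ and $zF''$ are bounded as $z\to0$, and that
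\[
	(zF'')'=\int\sigma(\sigma-1)^2z^{\sigma-2}\,d\pi\geq0 .
\]
In particular, $T=x^{\nu+2}F'-\nu x^{\nu+1}F$ is bounded.

Now apply $x^2\partial_z\,z\,\partial_z-c_0$ to~\eqref{T}. On the left we obtain $x^{\nu+4}(zF'')'$ plus bounded terms, which is bounded below. On the right, by~\eqref{k}, the $\lambda'$ term is annihilated and we obtain
\[
	-\sum_{\ell\geq2}\alpha_\ell\,c_\ell\,(c_\ell-c_0)\,k_{\nu+\ell}(x).
\]
Because $c_\ell-c_0=\ell(2\nu+\ell-1)>0$, this tends to $-\infty$ unless every $\alpha_\ell$ vanishes. So they all do. Then $T=-\nu\lambda'k_\nu$ is bounded, which forces $\lambda'=0$, and~\eqref{limit} gives $F=0$.

Finally, \eqref{Vlow}, \eqref{k} and Fatou's lemma imply
\[
	0=F(z)\geq\int z^s\,\frac{\Gamma(2\hb)}{\Gamma(\hb)^2}\,d\alpha' .
\]
Hence $\alpha'=0$. Therefore $\alpha=\beta=0$ and $\lambda=\lambda'=0$, which proves the lemma.

\subsection{Approximate Solutions}

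Since the functions~\eqref{W} form a cone, Lemma 1 can be upgraded to a linear estimate.

\medskip\noindent\textbf{Lemma 2.}
\emph{There are constants $r_0\in(r_1,1)$ and $C$ such that, for all $d\in J$,}
\be
	N\equiv\int V_{h,\ell}(r_1,r_1)\,d\alpha+\beta(I)+|\lambda|
	\leq C\sup_{1-r_0\leq z,\zb\leq r_0}\bigl|\W(z,\zb)-\W(1-z,1-\zb)\bigr| .
\label{linear}
\ee

Suppose not. Then there is a sequence $(\nu_i,\alpha_i,\beta_i,\lambda_i)$ with $N=1$, for which crossing is violated by at most $1/i$ on $[1/i,1-1/i]^2$. Fix $r\in(r_1,1)$. Approximate crossing at $z=\zb=r$, followed by~\eqref{mono}, shows that for large $i$
\[
	\int V_{h,\ell}(r,r)\,d\alpha_i\leq\int V_{h,\ell}(1-r,1-r)\,d\alpha_i+C_r\leq C_r' .
\]
For $z,\zb\leq r'<r$, \eqref{mono} also gives
\[
	V_{h,\ell}(z,\zb)\leq C_r\,(r'/r)^{2s+\ell}\,V_{h,\ell}(r,r).
\]
So the contributions of large $2s+\ell$, both to $\W$ and to $N$, are small uniformly in $i$. On bounded sets of $(s,\ell)$, $V_{h,\ell}(r_1,r_1)$ is bounded below by~\eqref{Vlow}, and so the $\alpha_i$ have uniformly bounded mass there.

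Regard $\alpha_i$ as a measure in the variables $(s,\ell)$, and map $I$ affinely to $[0,1]$. Along a subsequence, $\nu_i$ and $\lambda_i$ converge, $\beta_i$ converges weakly, and $\alpha_i$ converges against compactly supported continuous functions. The functions $V$, $X$ and $Y$ are continuous in all their parameters. The limit is therefore an exactly crossing symmetric function of the form~\eqref{W}, with $N=1$. This contradicts Lemma 1.

\section{Quantifying Pohlmeyer's Theorem}
\label{sec:proof}

\subsection{The Spectrum}

Fix $r_*\in(r_0,1)$, and take $\xi_0\leq a$. Note that $\xi\leq C\kappa$. Given a solution of~\eqref{crossing}, put
\[
	\G_+\equiv1+\int G_{h,\ell}\,d\mu_+,\qquad\G_-\equiv\int G_{h,\ell}\,d\mu_-,\qquad
	M\equiv\G_+(\tfrac12,\tfrac12)\geq1 .
\]
We do not yet have a bound on $M$, and so we carry it through the estimates. By definition $\G_-(r_*,r_*)\leq\xi$. Crossing, and the monotonicity of the blocks, give
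\be
	\G_+(r_*,r_*)\leq\Bigl(\frac{r_*}{1-r_*}\Bigr)^{2\Delta_\phi}\G_+(1-r_*,1-r_*)+\xi\leq CM .
\label{apriori}
\ee

Let $f_\pm\equiv u^{-\nu}\G_\pm$, and let a check denote evaluation at $(1-z,1-\zb)$. The crossing equation can be rearranged as
\be
	f_+-\check f_+=(1-u^{-\eta/2})f_+-(1-v^{-\eta/2})\check f_++u^{-\eta/2}f_--v^{-\eta/2}\check f_- .
\label{defect}
\ee
On a fixed complex neighbourhood of $[1-r_0,r_0]^2$, positivity of~\eqref{series} gives $|\G_\pm|\leq\G_\pm(r_*,r_*)$. The right-hand side of~\eqref{defect} is therefore $\Or(\xi M)$ there. It is holomorphic and symmetric in $z$ and $\zb$, so Cauchy's estimates bound the result of applying $\hat L$. Thus $\hat W\G_+$ violates crossing by $\Or(\xi M)$ on $[1-r_0,r_0]^2$.

To bring $\hat W\G_+$ into the form~\eqref{W}, let $\tilde\mu$ be $\mu_+$ plus a point mass of weight $\int_I\chi R\,(2h-\nu)^{-1}d\mu_+$ at the scalar label $h_1$. Then
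\[
	\G_+=1+\int_I\tilde G_h\,d\tilde\mu+\int_{I^c}G_{h,\ell}\,d\tilde\mu,\qquad
	\int(4/3)^\Delta\,d\tilde\mu\leq CM ,
\]
where the bound follows from~\eqref{apriori}, \eqref{lower} and the remark after~\eqref{lower}. Setting $S\equiv\int_Is\,d\tilde\mu$, we have $\hat W\G_+=\W+\nu S$, with
\[
	\alpha=s\,\tilde\mu|_{I^c},\qquad\beta=s^2\tilde\mu|_I,\qquad\lambda=(\nu-1)S .
\]
On $\heavy$, \eqref{Vlow} and~\eqref{lower} give $V_{h,\ell}(r_1,r_1)\geq c\,(4/3)^\Delta$. Lemma 2 now yields
\be
	\int_{I^c}s\,(4/3)^\Delta\,d\tilde\mu+\int_Is^2\,d\tilde\mu+|d-4|\,|S|\leq C\xi M .
\label{spectral}
\ee
The Cauchy--Schwarz inequality gives a second bound, $S^2\leq\tilde\mu(I)\int_Is^2d\tilde\mu\leq C\xi M^2$. Combining the two,
\be
	|S|\leq C\kappa M .
\label{S}
\ee

\subsection{The Correlation Function}

Let us move every operator with $s\leq1$ to $s=0$. If $\omega_\ell$ is the $\tilde\mu$-mass of the labels with spin $\ell$ and $s\leq1$, this defines a remainder, $\mathcal E$, through
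\be
	\G_+=1+u^\nu H+\mathcal E,\qquad H\equiv u^{-\nu}\sum_\ell\omega_\ell\,G_{\nu,\ell} .
\label{split}
\ee
Explicitly,
\begin{align*}
	\mathcal E={}&\int_{s>1}G_{h,\ell}\,d\tilde\mu+\int_{\ell\geq2,\ s\leq1}\bigl(G_{h,\ell}-G_{\nu,\ell}\bigr)\,d\tilde\mu\\
	&+S\,\partial_hG_{\nu,0}+\int_I\bigl(\tilde G_h-G_{\nu,0}-s\,\partial_hG_{\nu,0}\bigr)\,d\tilde\mu .
\end{align*}
Consider points of $\reg$ which are Euclidean ($\zb=z^*$) or diagonal ($\zb=z$, principal branch). By~\eqref{radial} and Cauchy's estimates in $h$, the first two integrands are at most $Cs\,(4/3)^\Delta$ in modulus, the last is at most $Cs^2$, and $\partial_hG_{\nu,0}$ is bounded. So~\eqref{spectral} and~\eqref{S} give
\be
	|\mathcal E|\leq C\kappa M .
\label{E}
\ee

It remains to compare $H$ with its free value, $1+v^{-\nu}$. Define
\[
	K(z)\equiv H(z,z)-1-(1-z)^{-2\nu},
\]
which is holomorphic for $|\rho|<1/3$. The map $z\mapsto z/(z-1)$ sends $\rho$ to $-\rho$. Since $H(z,z)$ is $(1+\rho)^{4\nu}$ times an even function of $\rho$,
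\be
	K\bigl(z/(z-1)\bigr)=(1-z)^{2\nu}K(z).
\label{even}
\ee

Next consider the region $\Omega\equiv\{\Real z\geq\frac12,\ |1-z|\leq1,\ |\rho|\leq\frac3{10}\}$. It avoids the cut $[1,\infty)$, and $1-z\in\cell$ for $z\in\Omega$. It is connected: since $\{|\rho|\leq\frac3{10}\}$ is star-shaped about $z=0$, we can move radially inwards to the line $\Real z=\frac12$ and then along this line to $z=\frac12$. Therefore~\eqref{defect}, with $\zb=z$, continues analytically to $\Omega$. By~\eqref{dominate}, its right-hand side is $\Or(\xi M)$ there. Substituting~\eqref{split} and using~\eqref{E}, we find
\be
	|K(z)-K(1-z)|\leq C\kappa M\qquad\text{on }\Omega .
\label{Kcross}
\ee

These two relations bound $K$. The function
\[
	\Psi(z)\equiv|K(z)|\,\bigl(1+|z|^2+|1-z|^2\bigr)^\nu
\]
is invariant under $z\mapsto z/(z-1)$, by~\eqref{even}. Let $\Psi_*$ be its maximum on $\cell$, attained at $z_0$. Given any $z$ with $|\rho|\leq3/10$, the invariance lets us assume that $|1-z|\leq1$. Then either $z\in\cell$ or $z\in\Omega$, and so~\eqref{Kcross} gives $\Psi(z)\leq\Psi_*+C\kappa M$.

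Now average $\ln\Psi$ over a small circle of fixed radius about $z_0$, lying within $|\rho|\leq3/10$. The function $\ln|K|$ is subharmonic. The function $\ln(1+|z|^2+|1-z|^2)=\ln(\frac32+2|z-\frac12|^2)$ is strictly subharmonic, so its average exceeds its value at the centre by a fixed amount. Hence
\[
	\Psi_*\leq e^{-c}\bigl(\Psi_*+C\kappa M\bigr),
\]
and therefore $|K|\leq C\kappa M$ on $\cell$.

Both $H$ and $1+v^{-\nu}$ are series in the $Q_j$ alone, so~\eqref{Q} gives
\[
	H(z,\zb)-1-v^{-\nu}=\langle K(w)\rangle .
\]
This holds for $|z|,|\zb|<1$, and extends by continuity to $z\in\cell$, $\zb=z^*$. For such points $w\in\cell$, by convexity, and also $u\leq\min(1,v)$. We conclude that
\be
	\bigl|\G_+-1-u^\nu-(u/v)^\nu\bigr|\leq C\kappa M\qquad\text{on }\cell .
\label{final}
\ee

At $z=\frac12$ this says that $M\leq3+C\kappa M$. Since $\kappa\leq\sqrt{\xi_0}$, we can choose $\xi_0$ so small that $M\leq6$. The theorem now follows.

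First, on $\cell$ we have $|\G_-|\leq C\xi$ by~\eqref{dominate}, and replacing $\nu$ by $\Delta_\phi$ in~\eqref{final} costs $\Or(|\eta|)$. As $\G_{\rm W}\geq1$, this proves~\eqref{T1}. Secondly, \eqref{spectral} implies~\eqref{T2}, because $\mu_+\leq\tilde\mu$. Thirdly, $\tilde\mu(I)=H(0,0)=2+K(0)\geq1$ for small $\xi_0$. By~\eqref{S}, the support of $\tilde\mu$ then contains a scalar with $s\leq C\kappa$. Either this scalar is in the support of $\mu_+$, or it is the added point mass, in which case $\mu_+$ contains a scalar with $s<0$. This proves~\eqref{T3}.

\subsection{Higher Correlation Functions}

For $\xi=0$, the theorem says that $\G=\G_{\rm W}$ and that every operator in $\phi\times\phi$, other than the identity, has twist $d-2$. Equation~\eqref{crossing} does not involve higher correlation functions, so to determine them we must make a further assumption.

Suppose that the $n$-point functions, $S_n$, are symmetric, conformally covariant and analytic in the squared distances between distinct points. Suppose also that they obey the operator product expansion with just the operators found above. We take this to mean that, as is the case for $n=4$, the difference $S_n-|x_{12}|^{-2\nu}S_{n-2}$ is analytic and harmonic in $x_1$ near $x_1=x_2$. Then all the $S_n$ obey Wick's theorem.

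To see this, fix $x_2,\ldots,x_n\in\mathbb{R}^p$ and write $x_1=(x,y)$, where $y$ is the distance of $x_1$ from $\mathbb{R}^p$. Subtract from $S_n$ the $n-1$ terms in which $x_1$ is contracted with another point. The remainder, $f$, is everywhere analytic in $(x,y^2)$, and is annihilated by
\[
	\partial_x^2+\partial_y^2+\frac qy\,\partial_y,\qquad q=d-p-1 .
\]
The function $(y^{-1}\partial_y)^if$ satisfies the same equation with $q$ replaced by $q+2i$. It tends to zero at infinity, by conformal covariance. Once $q+2i\geq0$, the maximum principle forces it to vanish. So $f$ is a polynomial in $y^2$ which decays at infinity, and hence $f=0$. Wick's theorem follows by induction on $n$.

\subsection{Sharpness}

The order of~\eqref{T2} cannot be improved. Indeed, $\G_{\rm W}$ itself has a positive block expansion for $\eta>0$~\cite{FK}. This contains a spin-two operator of twist $d-2+\eta$, whose coefficient stays away from zero as $\eta\to0$.

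For~\eqref{T1} we have only perturbative evidence of optimality. At the Wilson--Fisher fixed-point in $d=4-\epsilon$, $\eta\simeq\epsilon^2/54$ and the connected four-point function is of order $\epsilon$. Thus $g^2$, $g\,|d-4|$ and $\eta$ are all of the same order. In the $O(N)$ model with $2<d<4$, both $\eta$ and the connected four-point function are of order $1/N$, which matches the linear law.

The restriction to $d>2$ is necessary. In two dimensions, the cosine of a compact boson gives a unitary solution
\[
	\G=\tfrac12\bigl(v^{\Delta_\phi}+v^{-\Delta_\phi}+u^{2\Delta_\phi}v^{-\Delta_\phi}\bigr),\qquad\Delta_\phi=\eta/2 .
\]
As $\eta\to0$, this has $\G/\G_{\rm W}\to1/2$.

Finally, let us explain why we have asked for positivity beyond the two-point level. In $d=4$, take two fields with canonical kinetic terms and the interaction $\gamma\int(\phi_1+i\phi_2)^4$. This is an elementary example of the chiral couplings familiar from~\cite{GK}. Since $\phi_1+i\phi_2$ has zero contraction with itself, both terms in Polchinski's equation~\cite{Polchinski} vanish identically. We therefore have an exact local fixed-point with $\eta=0$ and two-point function $\delta_{ab}/p^2$, but with a connected four-point function proportional to $\gamma$. The line of fixed-points used in~\cite{Rosten} rescales $\gamma$, and it runs into the Gaussian fixed-point without consisting of Gaussian theories. The action is complex, so this does not contradict the statement of~\cite{Rosten} for a real field. It does show that the flow equation and two-point positivity are not by themselves enough.

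\section{Conclusion}
\label{sec:conc}

Leaving aside the estimates, the argument has five steps.
\begin{enumerate}
\item The Laplacian annihilates the identity and the blocks of twist $d-2$. Acting on any other block it produces the factor $s$ in~\eqref{V}, and it respects crossing up to terms of order $\eta$.
\item Near the light-cone, scalars with $\Delta\leq d-2$ would drive one channel to $-\infty$ while the other stays bounded below. Once they are gone, the signs in~\eqref{T} exclude everything else. This is Lemma 1.
\item Compactness turns this rigidity into the linear estimate~\eqref{linear}, which controls the spectrum.
\item The first-order shift of the dimension of $\phi^2$ enters that estimate multiplied by $d-4$. In four dimensions it is controlled only through its square, which accounts for the two rates in the theorem.
\item The coefficients of the remaining blocks are fixed by a maximum principle, giving~\eqref{T1}.
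\end{enumerate}

Several questions remain. Our constants come from a compactness argument and are not explicit, so we cannot say whether $\xi_0$ is large enough to include the three-dimensional Ising model. We have not bounded the higher correlation functions for $\eta\neq0$. Nor do we know whether conformal invariance can be weakened to the scale invariance which suffices, in integer dimension, at $\eta=0$. It would also be interesting to treat fields with spin, for which the Dirac or Maxwell operator should replace the Laplacian, and so to obtain a quantitative version of Weinberg's theorem.

\appendix

\section{Estimates for the Blocks}
\label{app}

We first prove~\eqref{radial}. The method is Gangolli's estimate for Harish-Chandra series~\cite{Gangolli}; the relation of such series to conformal blocks is explained in~\cite{IS}. Put $\theta\equiv\rho\,\partial_\rho$, $\bar\theta\equiv\rb\,\partial_{\rb}$ and
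\[
	\Phi\equiv(1-\rho^2)^{1/2}(1-\rb^2)^{1/2}(1-\rho\rb)^\nu .
\]
Changing variables in~\eqref{casimir} gives
\begin{align*}
	\hat{\mathcal C}&=\hat{\mathcal C}_0+2(\theta\ln\Phi)\,\theta+2(\bar\theta\ln\Phi)\,\bar\theta,\\
	\hat{\mathcal C}_0&\equiv\theta(\theta-1)+\bar\theta(\bar\theta-1)+2\nu\,\frac{\rb\,\theta-\rho\,\bar\theta}{\rho-\rb}.
\end{align*}
If $c_{h,\ell}$ is the Casimir eigenvalue, the Casimir equation is therefore
\[
	(\hat{\mathcal C}_0-c_{h,\ell})\,\Phi G=U\,\Phi G,\qquad U\equiv\Phi^{-1}\bigl(\hat{\mathcal C}_0\Phi\bigr).
\]
The function $U$ is independent of $h$ and $\ell$. It is holomorphic in the unit bidisc, symmetric and even, and it vanishes at the origin. Write $U=\sum_{i\geq2}U_i$, with $U_i$ homogeneous of degree $i$, and let $|U_i|$ be the supremum on $|\rho|=|\rb|=1$. Then $\sum_i|U_i|\,t^i<\infty$ for $t<1$.

We solve in the form $\Phi G=(16\rho\rb)^h4^\ell\sum_Np_N$. Here $N$ is even, $p_N$ is a symmetric homogeneous polynomial of degree $\ell+N$, and $p_0=Q_\ell(\rho,\rb)$. Multiplication by $U_i$ changes the Gegenbauer index by at most $i$. By induction, $p_N$ is therefore a combination of the $(\rho\rb)^nQ_{\ell+m-n}$ with $m,n\geq0$ and $m+n=N$. After multiplication by $(\rho\rb)^h$, each of these is an eigenfunction of $\hat{\mathcal C}_0-c_{h,\ell}$, with eigenvalue $D_{m,n}$.

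In the domain~\eqref{domain} we have $|D_{m,n}|\geq cN^2$ for even $N\geq2$. For $\ell\geq2$ this follows from
\[
	\Real D_{m,n}\geq m(m+2)+n(n-\tfrac32),
\]
since $n=1$ requires $m\geq1$. For $\ell=0$ we have $|D_{1,1}|\geq2a$. The remaining cases follow from
\[
	\Real D_{m,n}\geq j(N-1)+2n(n-\tfrac32),
\]
since $j$ is even and $N=j+2n$.

The $Q_j$ are orthogonal with respect to the norm $\|p\|^2\equiv\int_0^\pi|p(e^{i\varphi},e^{-i\varphi})|^2\sin^{2\nu}\!\varphi\,d\varphi$. Hence
\[
	\|p_N\|\leq\frac{C}{N^2}\sum_{i\geq2}|U_i|\,\|p_{N-i}\| .
\]
Fix $t'<1$. Beyond some value of $N$, which is independent of $h$ and $\ell$, this inequality shows that $t'^N\|p_N\|$ is no larger than the greatest of its predecessors. Thus $\|p_N\|\leq C_{t'}\,t'^{-N}\|p_0\|$.

The supremum of a polynomial in $\cos\varphi$ is bounded by its norm times a fixed power of one plus its degree. Also, $\|p_0\|\leq C\,Q_\ell(1,1)\leq C(1+\ell)^\nu$. By homogeneity and the maximum principle,
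\[
	|p_N|\leq C_{t'}\,(1+\ell+N)^{C}\,t^\ell\,(t/t')^N\qquad\text{for }|\rho|,|\rb|\leq t .
\]
Taking $t'>t$ and summing over $N$ gives~\eqref{radial}. The convergence is uniform, which gives the stated holomorphy and continuity. For $\ell=0$, the only singularity near $h=\nu/2$ is the simple pole from $D_{1,1}$.

The function just constructed is $u^h$ times a symmetric power series in $z$ and $\zb$, which converges for $|z|,|\zb|<1$ and begins with $Q_\ell$. For generic $h$, the Casimir equation has only one solution of this form. It therefore coincides with~\eqref{series}, and by continuity it does so for all $h$.

We turn to the first bound in~\eqref{Xcone}. The coefficient~\eqref{scalar} factorizes as
\[
	A_{m,n}=\frac{(h)_m^2}{(2h)_m\,m!}\cdot\frac{(s)_n^2}{(2h-\nu)_n\,n!}\cdot\frac{(j+1)_n}{(j+1+\nu)_n}.
\]
On compact sets of complex $h$ with $\Real h>0$ which avoid the poles, the three factors are $\Or(m^{-1})$, $\Or(n^{-\nu-1})$ and at most one, respectively. So $|A_{m,n}|\leq C/(m+1)$. The coefficient of $z^i\zb^{j-i}$ in $Q_j$ is
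\[
	\frac{(\nu)_i}{i!}\prod_{l=j-i}^{j-1}\frac{l+1}{l+\nu}\leq\max\Bigl(1,\frac{(\nu)_i}{i!}\Bigr).
\]
Hence $Q_j\leq C\zb^j$ when $z$ is fixed and $\zb$ is close to one. Substituting in~\eqref{V},
\[
	\bigl|\hat WG_{h,0}(z,1-\eps)\bigr|\leq C\eps\sum_{m,n\geq0}(n+1)\,z^n(1-\eps)^m\leq C .
\]
Cauchy's estimates in $h$ transfer this bound to $X_h$ near $s=0$. Near the pole, we apply the maximum principle on the disc $|h-\nu/2|\leq2a$ to $\hat W[G_{h,0}-R\,G_{h_1,0}/(2h-\nu)]$, which is holomorphic there. This proves the first bound throughout $I$.

For the second bound, write $V_{h,0}(\eps,x)=\eps^sB_h(\eps)$. Away from the pole, $B_h(\eps)$ is holomorphic in $h$ and equals $B_h(0)+\Or(\eps)$, locally uniformly. By~\eqref{Vsmall}, $B_h(0)\geq c$ for $h\in I$. If $h\geq\nu/2+a$, then
\[
	X_h(\eps,x)=-B_h(\eps)\int_\eps^1t^{s-1}dt+\frac{B_h(\eps)-B_\nu(\eps)}{s},
\]
and the last term is bounded, as required.

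If $h\leq\nu/2+a$, consider the function
\[
	\hat W\Bigl[G_{h,0}-\frac{R\,G_{h_1,0}}{2h-\nu}\Bigr](\eps,x)-s\,\eps^sB_h(0).
\]
It is holomorphic on the disc $|h-\nu/2|\leq2a$. It is $\Or(\eps^{1-\nu/2-2a})$ on the boundary, and hence also inside. Restoring $\chi$ changes it by $\Or(\eps^{1-\nu/2})$. Since $s\leq-\nu/2+a<0$ and $3a<1$, these errors are negligible compared with $\eps^s$. Therefore
\[
	X_h(\eps,x)\leq C-c\,\eps^s\leq C-c\,|s|\int_\eps^1t^{s-1}dt .
\]
As $|s|$ is bounded below in this range, the proof of~\eqref{Xcone} is complete.

\end{document}
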